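\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\swapnumbers
\newtheorem{propose}{Proposition}[subsection]
\newtheorem{lemma}[propose]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propose]{Definition}
\newtheorem{example}[propose]{Example}

\renewcommand{\hat}{\widehat}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ihom}{\underline{\rm Hom}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\MHS}{{\rm MHS}_1}
\newcommand{\FHS}{{\rm FHS}_1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\an}{{\rm an}}
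\newcommand{\fr}{{\rm fr}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\red}{{\rm red}}
\newcommand{\by}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\longby}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{Formal Hodge Theory over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Laumon's 1-motives over any scheme of finite type over $\C$ are equivalent, compatibly with Cartier duality, to admissible variations of formal Hodge structures of level $\leq 1$. The base may be singular or non-reduced, the equivalence is integral, and no global polarization is assumed.
\end{abstract}

\maketitle

Let $\M^{\fr}$ be the category of Deligne's 1-motives over $\C$. Let $\M^{a,\fr}$ be the larger category of Laumon's 1-motives \cite{LAU}, in which vector groups and formal groups are allowed. Deligne \cite[10.1.3]{D} identified the first with the category $\MHS^{\fr}$ of torsion free graded polarizable mixed Hodge structures of level $\leq 1$. Barbieri-Viale \cite{FHS} identified the second with the category $\FHS^{\fr}$ of torsion free formal Hodge structures. Torsion was added in \cite{BAB}, a self-dual form of the equivalence was given by Kato and Russell \cite{KR}, and a setting of arbitrary level by Ivorra and Yamazaki \cite{IY}. All of this takes place over a point.

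Over a \emph{smooth} base, abelian schemes correspond to polarizable variations \cite[4.4.3]{DII}, and the variation of a Deligne 1-motive is admissible by a lemma of Andr\'e \cite[Lemma 5]{AN}. Bertolin \cite{BE}, building on a theorem of Andr\'e for sections of abelian schemes, recently treated the converse for Deligne 1-motives whose semi-abelian part has no fixed part. Her result holds up to isogeny in general. It is integral for constant lattices and split tori, under conditions at the boundary of the base.\\

In this note we remove every restriction on the base and allow additive factors. Two difficulties appear. Over a non-normal base an abelian scheme need not be polarizable, so there is no moduli space to map to. Over a non-reduced base, admissibility along curves no longer forces algebraicity.

A local system $H_{\Z}$ on any $S^{\an}$ determines an algebraic vector bundle $H_{\dR}$ on $S$ (see 1.2). We let $\FHS^{\fr}(S)$ consist of the families $(H,V)$ of formal Hodge structures, with algebraic vector parts, which satisfy the following conditions (see 1.3).
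\begin{itemize}
\item[(A1)] On some smooth dense open subscheme of $S_{\red}$, the underlying variation of mixed Hodge structure is graded polarizable and admissible.
\item[(A2)] The Hodge bundle is an algebraic subbundle of $H_{\dR}$.
\item[(A3)] The period map $H_{\Z}\to V^{\an}$ extends to an algebraic map $H_{\dR}\to V$.
\end{itemize}
The category $\MHS^{\fr}(S)$ consists of the variations satisfying (A1) and (A2).

\subsection*{\bf Theorem}{\em Let $S$ be any scheme of finite type over $\C$. The formal Hodge realization is an equivalence of categories with involution
$$T_{\oint}: \M^{a,\fr}(S)\longby{\simeq} \FHS^{\fr}(S).$$
It commutes with base change and fits in a diagram
$$\begin{array}{ccc}
\M^{\fr}(S)&\by{\simeq}& \MHS^{\fr}(S)\\
\uparrow\downarrow & &\uparrow\downarrow\\
\M^{a,\fr}(S)&\by{\simeq}& \FHS^{\fr}(S)
\end{array}$$
whose vertical arrows are the inclusions and their left inverses $(\ \ )_{\et}$. Moreover:
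\begin{itemize}
\item if $S$ is reduced, then {\rm (A2)} follows from {\rm (A1)};
\item if $S$ is proper, then {\rm (A1)--(A3)} amount to graded polarizability on a smooth dense open subscheme of $S_{\red}$;
\item the equivalence extends to 1-motives and structures with torsion.
\end{itemize}\vspace{0.3cm}}

For $S=\Spec\C$ this is the theorem of \cite{FHS}. Already for Deligne 1-motives over a smooth base, it removes the isogenies and the hypotheses of \cite{BE}. Examples in 3.5 show that the conditions are needed, and that polarizability cannot be required on all of $S$.

The proof is an induction on $\dim S$ with two alternating steps. Nilpotents are treated by lifting the Hodge bundle inside a universal vector extension, an idea due to Grothendieck, Mazur and Messing \cite{MM} (see \cite{ABV} for 1-motives). Singularities are treated by pinching along the conductor. The conductor can be non-reduced, so both steps are needed even for reduced $S$. A different approach to polarized period maps on non-reduced spaces, through definability, is in \cite{BBT}.

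Section 1 defines $\FHS^{\fr}(S)$ and its involution. Section 2 constructs $T_{\oint}$, and Section 3 proves that it is an equivalence.

\section{Variations of formal Hodge structures}

\subsection{Paradigma}
Schemes are of finite type over $\C$, and a subscript ``red'' denotes base change from $S$ to $S_{\red}$. Vector bundles are algebraic unless called holomorphic, and are identified with their vector groups. We write $\hat E$ for the completion of $E$ along the zero section. A subbundle is locally a direct summand. A holomorphic map is \emph{algebraic} if it is the analytification of a morphism.

We use \cite[XII]{SGA1} freely. Analytification is exact and faithful on coherent sheaves, commutes with proper direct images, detects isomorphisms and preserves connected components. Identities between morphisms can be checked analytically, and algebraicity can be checked on a smooth cover of the source. Holomorphic sections of finite \'etale covers are algebraic.

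A \emph{test scheme} is an affine scheme $Z$ with $Z_{\red}$ smooth. A scheme is \emph{primary} if it has exactly one associated point.

\begin{lemma}\label{alg}
{\rm (a)} Let $Y$ be reduced and $Y'$ separated. A holomorphic map $\phi:Y^{\an}\to Y'^{\an}$ which is algebraic on a dense open subscheme is algebraic.

{\rm (b)} Let $h$ be a holomorphic section of a vector bundle on any $Y$. Suppose that every primary closed subscheme of $Y$ has a nonempty open subscheme on which $h$ is algebraic. Then $h$ is algebraic. In particular this holds if $h$ is algebraic on all test schemes over $Y$.
\end{lemma}
\begin{proof}
(a) Let $\Gamma\subseteq Y\times Y'$ be the reduced closure of the graph over the dense open subscheme. Then $\Gamma^{\an}$ and the graph of $\phi$ are reduced and have the same points, so they coincide. Hence $\Gamma\to Y$ is an isomorphism.

(b) We may assume that $Y=\Spec R$ and that $h$ is a function. Suppose first that $Y$ is primary. Then $h=a/b$ where $b$ is invertible, for some $a,b\in R$ with $b$ not a zero divisor. By the Nullstellensatz, $bh-a$ is locally killed by a power of $b$. By flatness $b$ is not a zero divisor analytically, so $bh=a$. Thus $a$ vanishes in $(R/bR)^{\an}$. It follows that $a\in bR$ and $h\in R$.

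In general, a primary decomposition gives an exact sequence $0\to R\to\prod R/\mathfrak q_i\to Q\to 0$. By the first case $h$ defines an element of the middle term. Its image vanishes in $Q^{\an}$, hence in $Q$. So it comes from $R$.
\end{proof}

\subsection{Flat bundles}
Let $L$ be a local system of finite dimensional $\C$-vector spaces on $S^{\an}$, and put $L_{\cO}=L\otimes\cO_{S^{\an}}$. If $S$ is smooth, $L_{\cO}$ has a unique algebraic structure for which its connection is algebraic and regular. This structure is compatible with morphisms, duals and pull-backs \cite[II, 4.6 and 5.9]{DE}.

If $S$ is a test scheme, choose a retraction $S\to S_{\red}$ and pull this structure back. We call the result \emph{standard}. Suppose that two morphisms to a smooth scheme agree modulo nilpotents. Then the Taylor series of the connection is a finite sum, and it gives an algebraic isomorphism between the two pull-backs which is the identity on $L$. Hence the standard structure is independent of the retraction and compatible with all morphisms of test schemes.

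The following extension of Deligne's construction is a tool for us, and we include a proof.

\begin{propose}\label{flat}
For any $S$ there is a unique vector bundle $L_{\dR}$ with an isomorphism $L_{\dR}^{\an}\cong L_{\cO}$ whose pull-back to every test scheme is standard. It is compatible with morphisms of local systems, duals and base change.
\end{propose}
\begin{proof}
Uniqueness and the compatibilities follow from \ref{alg}(b). Existence is therefore local, and it is known when $S_{\red}$ is smooth. Let $S$ be affine and argue by induction on $\dim S$.

By Hironaka's theorem there is an ideal $\cI\subseteq\cO_S$, with nowhere dense zero set, whose blow-up $\pi:S'\to S$ has $S'_{\red}$ smooth. For large $n$ the map $\cI^n\to\pi_*(\cI^n\cO_{S'})$ is bijective \cite[III, 2.3.1]{EGA}. Put $Z_n=V(\cI^n)$ and $Z'_n=\pi^{-1}(Z_n)$. For such $n$ we obtain an exact sequence
$$0\to\cO_S\to\pi_*\cO_{S'}\oplus\cO_{Z_n}\to\pi_*\cO_{Z'_n}.$$
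The required bundles exist on $S'$, and by induction on $Z_n$ and $Z'_n$. Define
$$L_n=\operatorname{Ker}\bigl(\pi_*L_{\dR,S'}\oplus L_{\dR,Z_n}\to\pi_*L_{\dR,Z'_n}\bigr).$$
Its analytification is $L_{\cO}$, as one sees by tensoring the analytified sequence with $L$. So $L_n$ is a vector bundle, and the natural maps $L_{n+1}\to L_n$ are isomorphisms. Call the common value $L_{\dR}$. By construction it has the required pull-backs to $S'$ and to all $Z_n$.

Let $Y\to S$ be a test scheme. Every primary closed subscheme of $Y$ has a nonempty open subscheme which is a test scheme and maps either into $S\setminus Z_1\subseteq S'$ or into some $Z_n$. There the pull-back of $L_{\dR}$ is standard. By \ref{alg}(b) it is standard on $Y$.
\end{proof}

\subsection{Admissible structures}
A \emph{variation} $H_{\et}$ on $S$ consists of a local system $H_{\Z}$ of finitely generated free groups on $S^{\an}$, saturated local subsystems $W_{-2}\subseteq W_{-1}\subseteq H_{\Z}$, and a holomorphic subbundle $\cF^0\subseteq H_{\cO}$. Each fibre must be a mixed Hodge structure of type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$. Transversality is automatic for this type. Morphisms are maps of local systems preserving $W_*$ and $\cF^0$. We write $H_{\dR}$ for the bundle attached to $H_{\Z}\otimes\C$.

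\begin{defn}
The category $\MHS^{\fr}(S)$ consists of the variations satisfying (A1) and (A2). Admissibility in (A1) is that of Steenbrink--Zucker and Kashiwara \cite{SZ,K}.
\end{defn}

\begin{defn}
An object $(H,V)$ of $\FHS^{\fr}(S)$ consists of:
\begin{itemize}
\item[{\it (i)}] $H=\hat E\times H_{\Z}$, where $E$ is a vector bundle and $H_{\Z}$ underlies $H_{\et}\in\MHS^{\fr}(S)$;
\item[{\it (ii)}] a vector bundle $V$ with subbundles $V^0\subseteq V^1$;
\item[{\it (iii)}] a linear map $v^0:E\to V$ and a homomorphism $v_{\Z}:H_{\Z}\to V^{\an}$, together denoted $v$;
\item[{\it (iv)}] an isomorphism $\sigma:H_{\cO}/\cF^0\cong (V/V^0)^{\an}$, induced by $v_{\Z}$, which takes $W_{-2}\otimes\cO$ onto $V^1/V^0$.
\end{itemize}
We require (A3): the linear extension of $v_{\Z}$ is an algebraic map $v_{\dR}:H_{\dR}\to V$.

A morphism consists of a morphism of variations $f_{\Z}$ and algebraic linear maps $f^0:E\to E'$ and $g:V\to V'$. These must commute with $v$ and satisfy $g(V^i)\subseteq V'^i$.
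\end{defn}

Note that $\sigma$ and $V^1$ are determined by the other data. Also (A3) implies (A2), because $\cF^0$ is the kernel of $H_{\dR}\to V/V^0$. For $S=\Spec\C$ we recover the definition of \cite{FHS}.

Call $(H,V)$ \emph{\'etale} if $E=V^0=0$. By \ref{flat}, the functor $H_{\et}\mapsto (H_{\Z},H_{\dR}/\cF^0)$ identifies $\MHS^{\fr}(S)$ with the full subcategory of \'etale objects. Its left inverse is $(H,V)\mapsto(H,V)_{\et}=(H_{\Z},V/V^0)$.

\subsection{Dual structures}
We follow the linear algebra of \cite{KR}. Given $(H,V)$, put $P=H_{\dR}\oplus E\oplus V^0$. Let $K$ be the kernel of the surjection
$$P\to V,\qquad (h,e,y)\mapsto v_{\dR}(h)+v^0(e)+y.$$
It is an extension of $E$ by $\cF^0$. Set
$$H'_{\et}=\ihom(H_{\et},\Z(1)),\qquad E'=(V^0)^\vee,\qquad V'^0=E^\vee,$$
and pair $P$ with $P'=H'_{\dR}\oplus E'\oplus V'^0$ by
\begin{equation}\label{pair}
\langle(h,e,y),(h',e',y')\rangle=\langle h,h'\rangle+y'(e)-e'(y).
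\end{equation}
Then $V'=P'/K^\perp=K^\vee$ contains $V'^0$ as a subbundle, with quotient $(\cF^0)^\vee=H'_{\dR}/\cF'^0$. The projection $P'\to V'$ thus defines an object $(H,V)^\vee$ of $\FHS^{\fr}(S)$.

Identify $H_{\Z}$ with its double dual by minus the evaluation map. Dualizing twice then returns $K^{\perp\perp}=K$, so we have an involution.

\section{Formal Hodge realization}

\subsection{Paradigma}
A \emph{lattice} on $S$ is an \'etale locally constant sheaf of finitely generated free groups.

\begin{defn}
A \emph{1-motive} over $S$ is a complex $M=[F\by{u}G]$ of abelian fppf sheaves of the following form. The group $F$ is $\hat E\times X$, with $E$ a vector bundle and $X$ a lattice. The group scheme $G$ is given with a vector subgroup $V(G)$ such that $G_\times=G/V(G)$ is an extension of an abelian scheme $A$ by a torus $T$.

Morphisms in $\M^{a,\fr}(S)$ are the morphisms of complexes preserving $X$ and $V(G)$. Deligne's category $\M^{\fr}(S)$ is the full subcategory where $E=V(G)=0$. We put $M_{\et}=[X\to G_\times]$.
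\end{defn}

Over a reduced base, every morphism of complexes preserves $X$ and $V(G)$, as can be checked at closed points. Over a non-reduced base this is an actual condition, and it is what makes $M_{\et}$ functorial. The remaining morphisms of complexes are described in \ref{lax}.

By a theorem of Raynaud \cite[I, 1.9]{FC}, an abelian algebraic space over $S$ is a scheme. Since $G$ is affine over $A$, it follows that 1-motives satisfy effective \'etale descent.

In characteristic zero the formal exponential $\hat{\Lie G}\cong\hat G$ is algebraic. So $u|_{\hat E}$ amounts to a linear map $v^0:E\to\Lie G$. Let $H_{\Z}=T_{\Z}(M)$ be the pull-back of $X^{\an}\to G^{\an}$ along $\exp:(\Lie G)^{\an}\to G^{\an}$, and let $v_{\Z}$ be its projection to $(\Lie G)^{\an}$. This local system is the same for $M$ and $M_{\et}$. It underlies the variation $T_{Hodge}(M_{\et})$, with
$$W_{-2}=H_1(T),\quad W_{-1}=H_1(G),\quad \cF^0=\operatorname{Ker}(H_{\cO}\to(\Lie G_\times)^{\an}).$$
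Put $V=\Lie G$ and $V^0=V(G)$, and let $V^1$ be the preimage of $\Lie T$. These data form $T_{\oint}(M)$. They determine $M^{\an}$, because
\begin{equation}\label{unif}
G^{\an}=V^{\an}/W_{-1},\qquad X^{\an}=H_{\Z}/W_{-1}.
\end{equation}
In the same way, for $G$ semi-abelian, holomorphic sections of $G$ correspond to extensions of variations of $\Z(0)$ by $T_{Hodge}(G)$.

Now let $S$ be affine and let $N=[\Z^r\to J]$ be a Deligne 1-motive, with torus $T$ and abelian scheme $A$. Let $A^\natural$ be the universal vector extension of $A$ \cite{MM}. Put
$$J^\flat=J\times_AA^\natural,\qquad J^\natural=J^\flat\times\G_a^r.$$
Choose a lifting $u^\flat:\Z^r\to J^\flat$. Together with $\Z^r\subset\G_a^r$ it defines a 1-motive $N^\natural=[\Z^r\to J^\natural]$ with $(N^\natural)_{\et}=N$. Its period map
\begin{equation}\label{nat}
v^\natural:T_{\Z}(N)\otimes\cO_{S^{\an}}\to(\Lie J^\natural)^{\an}
\end{equation}
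is an isomorphism, since it is one on each fibre \cite[10.1.8]{D}. It matches $W_{-2}$, $W_{-1}$ and $\cF^0$ with $\Lie T$, $\Lie J^\flat$ and $V(J^\natural)$.

\subsection{Rigidity}
In this subsection $S$ is affine, $N$ is as above, and $M=[F\by{u}G]$ is any 1-motive.

\begin{lemma}\label{rigid}
{\rm (a)} Let $\cN$ be a coherent sheaf on $S$. Then $\Hom(J^\flat,\cN)$ and $\Ext^1(J^\flat,\cN)$ vanish in the category of \'etale sheaves on smooth $S$-schemes.

{\rm (b)} The restriction $\Hom(J^\flat,G)\to\Hom(J^\flat_{\red},G_{\red})$ is bijective.
\end{lemma}
\begin{proof}
(a) It suffices to treat $T$ and $A^\natural$. The torus is affine, and its Hochschild cohomology with values in $\cN$ vanishes in positive degrees \cite[IX, 3.1]{SGA3}. This settles $T$.

In characteristic zero the derived direct image of $\cO_{A^\natural}$ on $S$ is $\cO_S$ \cite[2.4.1]{LAU}. The same holds for $A^\natural\times A^\natural$. By the projection formula, $\cN$-torsors on $A^\natural$ are trivial, and maps from $A^\natural$ or $A^\natural\times A^\natural$ to $\cN$ are constant. Hence homomorphisms vanish. Also every extension has a section, whose normalized cocycle is zero.

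(b) It suffices to cross a closed immersion $i:S_1\to S$ defined by an ideal $\cI$ of square zero. Apply (a) to the exact sequence
$$0\to\Lie G\otimes\cI\to G\to i_*G_{S_1}\to0.\qedhere$$
\end{proof}

\begin{lemma}\label{exp}
Let $\lambda:D\to\Lie G$ be a map of vector bundles which, over $S_{\red}$, takes values in $V(G)$. Then $\exp\circ\lambda:D^{\an}\to G^{\an}$ is algebraic.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_1+\lambda_2$, with $\lambda_1$ valued in $V(G)$ and $\lambda_2$ zero over $S_{\red}$. The exponential is algebraic on $V(G)$. It is also algebraic on each infinitesimal neighbourhood of the zero section, and $\lambda_2$ factors through one of these.
\end{proof}

\begin{propose}\label{lift}
Let $\alpha:N_{\red}\to(M_{\et})_{\red}$ be a morphism, inducing $\alpha_{\Z}:T_{\Z}(N)\to T_{\Z}(M)$. There is an algebraic homomorphism $\Phi:J^\natural\to G$ over $S$ such that
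$$\Lie(\Phi)\circ v^\natural=v_{\Z}\circ\alpha_{\Z}.$$
\end{propose}
\begin{proof}
Over $S_{\red}$, the composite $J^\flat\to J\to G_\times$ lifts to $G$ by \ref{rigid}(a). By \ref{rigid}(b) the lift extends to $\phi:J^\flat\to G$ over $S$. The map of lattices also extends to $S$.

Let $e_1,\dots,e_r$ be the basis of $\Z^r$. Over $S_{\red}$, the section $u(\alpha e_i)-\phi(u^\flat e_i)$ lies in $V(G)$. Over $S$ it is therefore the sum of a section of $V(G)$ and an infinitesimal section. So it equals $\exp\xi_i$ for an algebraic section $\xi_i$ of $\Lie G$ whose reduction lies in $V(G)$. Put
$$\Phi(j,x)=\phi(j)+\exp\Bigl(\sum x_i\xi_i\Bigr).$$
This is algebraic by \ref{exp}, and it defines a morphism of complexes $N^\natural\to[X\to G]$. That morphism induces a map $T_{\Z}(N)\to T_{\Z}(M)$ compatible with $\Lie\Phi$. The induced map can be computed over $S_{\red}$ after projecting to $M_{\et}$, so it is $\alpha_{\Z}$.
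\end{proof}

\subsection{Construction}
We can now show that the realization takes values in our category.

\begin{propose}\label{real}
For every 1-motive $M$ over any $S$, we have $T_{\oint}(M)\in\FHS^{\fr}(S)$. In particular, \eqref{nat} identifies $T_{\Z}(N)_{\dR}$ with $\Lie J^\natural$ algebraically.
\end{propose}
\begin{proof}
Condition (A1) is Andr\'e's lemma: over a smooth base, the variation of a Deligne 1-motive is graded polarizable and admissible \cite[Lemma 5]{AN}. It remains to prove (A3).

Consider first $N^\natural$ over a smooth affine $S$. Let $p_1,p_2$ be the projections of the first order neighbourhood of the diagonal. Apply \ref{lift} to $p_1^*N$, $p_2^*N^\natural$ and $\alpha=1$. We obtain an algebraic map $p_1^*\Lie J^\natural\to p_2^*\Lie J^\natural$ which is the identity on $T_{\Z}(N)$. In other words, the flat connection defined by \eqref{nat} is algebraic on $\Lie J^\natural$.

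This connection preserves $\Lie T\subseteq\Lie J^\flat$. It is \'etale locally trivial on $\Lie T$ and on $\G_a^r$. On $\Lie A^\natural=H^1_{\dR}(A^\vee/S)$ it is the Gauss--Manin connection \cite[I, \S4]{MM}, which is regular \cite[II, 7.9]{DE}. Extensions of regular connections are regular, so $\Lie J^\natural=T_{\Z}(N)_{\dR}$.

For general $M$, by \ref{alg}(b) we may assume that $S$ is a test scheme. By \'etale localization we may assume that $X$ is constant. Let $N$ be the pull-back of $(M_{\et})_{\red}$ along a retraction $S\to S_{\red}$, and pull back the chosen $u^\flat$ as well. By the smooth case, $\Lie J^\natural$ is the standard bundle $H_{\dR}$. Now \ref{lift} with $\alpha=1$ provides the algebraic map $v_{\dR}=\Lie\Phi$.

The last assertion is (A3) for $N^\natural$.
\end{proof}

The functor $T_{\oint}$ commutes with base change, and $T_{\oint}(M)_{\et}=T_{Hodge}(M_{\et})$ by construction.

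\subsection{Cartier duality}
We recall the dual $M^\vee=[F'\by{u'}G']$ following \cite[\S5]{LAU} and \cite[10.2]{D}. The kernel $L$ of $G\to A$ is uniquely $V(G)\times T$, by the case of tori in \ref{rigid}(a). Put
$$F'=\ihom(L,\G_m)=\hat{V(G)^\vee}\times\ihom(T,\G_m).$$
Let $G'$ classify extensions of $A$ by $\G_m$ together with a splitting of their pull-back to $F$. Such splittings exist locally; on $\hat E$ one lifts a map of Lie algebras. Hence $G'$ is an extension of $A^\vee$ by
$$\ihom(F,\G_m)=E^\vee\times\ihom(X,\G_m),$$
and we take $V(G')=E^\vee$. The map $u'$ sends a character $\chi$ to the push-out $\chi_*G$, split over $F$ by $u$.

\begin{propose}\label{dual}
There is a natural isomorphism $T_{\oint}(M^\vee)\cong T_{\oint}(M)^\vee$.
\end{propose}
\begin{proof}
We extend the computation of \cite[10.2.3]{D}. Write $T_{\oint}(M^\vee)=(H',V')$. The Poincar\'e biextension of $(A,A^\vee)$ has a tautological trivialization $\tau$ over $F\times G'$. It has another one, $\tau'$, over $G\times F'$, given by the maps $G\to\chi_*G$. The two agree over $F\times F'$.

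Locally on $S^{\an}$, the biextension also has a holomorphic trivialization $t$ over $\Lie A\times\Lie A^\vee$. Indeed, $(A^\vee)^\natural$ classifies extensions of $A$ by $\G_m$ with a splitting of Lie algebras \cite[I, 2.6]{MM}. Choose a linear section of $\Lie(A^\vee)^\natural\to\Lie A^\vee$, compose it with $\exp$, and exponentiate the resulting splittings.

Pulling back to $H\times V'$ and $V\times H'$, write $\tau=t\exp b_1$ and $\tau'=t\exp b_2$. Here $b_1$ and $b_2$ are bilinear forms on $(H_{\cO}\oplus E)\times V'$ and $V\times(H'_{\cO}\oplus E')$. The form
$$\beta(x,x')=b_1(x,v'x')-b_2(vx,x')$$
is independent of $t$, and $\exp\beta=1$ on $H\times H'$. So $\beta$ vanishes when $x\in E$ or $x'\in E'$, and it maps $H_{\Z}\times H'_{\Z}$ to $\Z(1)$. On each fibre this is, up to sign, Deligne's pairing for $M_{\et}$. That pairing is perfect and compatible with weights \cite[10.2]{D}. We use $\beta$ to identify $H'_{\Z}$ with $\ihom(H_{\Z},\Z(1))$.

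For $y\in V^0$ and $y'\in V'^0$, the definitions of $\tau$ and $\tau'$ give
$$b_1((h,e),y')=y'(e),\qquad b_2(y,(h',e'))=e'(y).$$
Let $(h,e,y)\in K$ and $(h',e',y')\in K'$, where $K$ and $K'$ are the kernels of 1.4 for $(H,V)$ and $(H',V')$. Then $v(h,e)=-y$ and $v'(h',e')=-y'$. Hence $\beta(h,h')=-y'(e)+e'(y)$. This says that $K$ and $K'$ are orthogonal for \eqref{pair}. Their ranks are complementary, so $K'=K^\perp$, as required. All constructions used are natural in $M$.
\end{proof}

\section{Algebraization}

\subsection{Morphisms}
We begin with the discrete part.

\begin{lemma}\label{lattice}
Analytification is fully faithful on \'etale locally constant sheaves of finitely generated abelian groups on $S$. A local system $L$ of such groups lies in its image if it has finite monodromy on a smooth dense open subscheme of $S_{\red}$.
\end{lemma}
\begin{proof}
Full faithfulness is \'etale local, and it is clear for constant sheaves. For the second claim we may assume that $S$ is reduced and affine. It suffices to trivialize $L$ on an \'etale neighbourhood of a given closed point $s$.

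The fundamental group of a dense open subset of a connected normal variety surjects onto that of the variety. So $L$ has finite monodromy on the normalization. By Riemann's existence theorem, $L$ becomes constant on some finite surjective $Y\to S$.

After passing to an \'etale neighbourhood of $s$, each connected component of $Y$ has at most one point above $s$ \cite[IV, 18.12.1]{EGA}. On each component having such a point, trivialize $L$ by the stalk $L_s$. The two pull-backs of this trivialization agree on every component of $Y\times_SY$ meeting the fibre over $s$. Remove from $S$ the closed images of the components of $Y$ and $Y\times_SY$ which miss that fibre. The trivialization now descends, because $Y^{\an}\to S^{\an}$ is a topological quotient map.
\end{proof}

\begin{propose}\label{full}
The functor $T_{\oint}$ is fully faithful for every $S$.
\end{propose}
\begin{proof}
Let $(f_{\Z},f^0,g):T_{\oint}(M)\to T_{\oint}(M')$ be a morphism. By \eqref{unif} it comes from a unique morphism of analytic complexes. The map $F\to F'$ is algebraic by \ref{lattice}. We must show that the homomorphism $\phi:G^{\an}\to G'^{\an}$ is algebraic. We may assume that $S$ is affine and $X$ is constant.

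Suppose first that $S$ is smooth and that $M,M'$ are Deligne 1-motives. The maps $T\to T'$ and $A\to A'$ are algebraic, by \ref{lattice} and \cite[4.4.3]{DII}. The push-out of $G$ and the pull-back of $G'$ are extensions of $A$ by $T'$. They are classified by two homomorphisms $\ihom(T',\G_m)\to A^\vee$. These agree at closed points by \cite[10.1.3]{D}, hence everywhere. So an algebraic homomorphism $G\to G'$ induces the given maps on $T$ and $A$. It differs from $\phi$ by a holomorphic homomorphism $A\to T'$, which is zero.

By \ref{alg}(a), applied to $G$, the result follows for Deligne 1-motives over every reduced $S$.

In general we now know that $f_{\Z}$ comes from a morphism $\alpha:(M_{\et})_{\red}\to(M'_{\et})_{\red}$. Take $N=M_{\et}$. Applying \ref{lift} to the identity and to $\alpha$ gives $\Phi:J^\natural\to G$ and $\Phi':J^\natural\to G'$. Since $gv_{\Z}=v'_{\Z}f_{\Z}$ on $W_{-1}$, the maps $\phi\Phi$ and $\Phi'$ have the same differential on $J^\flat$. They therefore coincide on $J^\flat$.

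On $V(G)$ we have $\phi=\exp\circ g$, which is algebraic by \ref{exp}. The homomorphism $J^\flat\times V(G)\to G$ is surjective on Lie algebras, hence smooth and surjective. Its composite with $\phi$ is algebraic, so $\phi$ is algebraic.
\end{proof}

By descent, whether an object lies in the essential image of $T_{\oint}$ is now an \'etale local question on $S$.

\subsection{Sections}
The next statement is due to Andr\'e for abelian schemes and to Bertolin for semi-abelian schemes, in the forms discussed in \cite{BE}. We need it integrally and with fixed parts allowed, so we give a proof.

We use the following facts from Saito's theory \cite{SAI}. On a smooth $S$, graded polarizable admissible variations form an abelian category, stable under duals. Their cohomology carries mixed Hodge structures, compatible with long exact sequences and with the Leray spectral sequence of a smooth projective morphism. The group $H^0$ defines a constant subvariation.

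\begin{propose}\label{section}
Let $S$ be smooth and let $G$ be an extension of an abelian scheme $A$ by a torus $T$. Let $\nu$ be a holomorphic section of $G$ whose associated extension of $\Z(0)$ by $T_{Hodge}(G)$ is admissible. Then $\nu$ is algebraic.
\end{propose}
\begin{proof}
Call such sections admissible. They form a group, which contains the algebraic sections and is functorial in $G$. We may assume that $S$ is affine and connected and that $T$ is split.

Suppose the result known for $A$ and for $\G_m$. The image of $\nu$ in $A$ is then algebraic, and it lifts Zariski locally to $G$. After subtracting the lift, $\nu$ is a section of $T$. Its variation as a section of $T$ is the kernel of a morphism from its variation as a section of $G$ to $T_{Hodge}(A)$. So it is admissible, and $\nu$ is algebraic.

Let therefore $G=\G_m$ or $G=A$, and put $\mathbb H=T_{Hodge}(G)_{\Q}$. The extension class $\delta(\nu)\in H^1(S,\mathbb H)$ is a Hodge class. We claim that a nonzero multiple of it equals $\delta(s)$ for an algebraic section $s$.

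For $G=\G_m$, a multiple is represented by a 1-form $\eta$ with periods in $\Z(1)$ and logarithmic poles on a normal crossings compactification. The function $s=\exp\int\eta$ is meromorphic at the boundary, hence algebraic.

For $G=A$, let $p:A^\vee\to S$ be the projection, so that $\mathbb H=R^1p_*\Q(1)$. Then $H^1(S,\mathbb H)$ is the direct summand of the mixed Hodge structure $H^2(A^\vee,\Q(1))$ on which $[2]^*$ acts by $2$. By semisimplicity of polarizable Hodge structures, our class lifts to a Hodge class on a smooth projective compactification of $A^\vee$. By the Lefschetz theorem on $(1,1)$-classes, a multiple of it is $c_1(\mathcal L)$ for a line bundle $\mathcal L$. This class vanishes on the fibres, so $\mathcal L$ defines a section $s$ of ${\rm Pic}^0_{A^\vee/S}=A$. The exponential sequence gives $\delta(s)=\pm c_1(\mathcal L)$, which proves the claim.

Thus some $\nu'=n\nu-s$, with $n\neq0$ and $s$ algebraic, has $\delta(\nu')=0$. Taking $H^0$ shows that the rational extension of $\nu'$ is the push-out of a constant extension of $\Q(0)$ by $H^0(S,\mathbb H)$. Now $H^0(S,T_{Hodge}(G))$ is the realization of a group $G_c$ over $\C$, which is $\G_m$ or an abelian variety. By \ref{full}, its inclusion comes from a homomorphism $G_c\times S\to G$. By \cite[10.1.3]{D}, the constant extension comes from an element of $G_c(\C)\otimes\Q$.

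A nonzero multiple of $\nu'$ is therefore algebraic, and so is a nonzero multiple $m\nu$. Finally $\nu$ is a holomorphic section of the finite \'etale cover $[m]^{-1}(m\nu)$, so it is algebraic.
\end{proof}

\subsection{Nilpotents and additive factors}
These two are treated by a single construction.

\begin{propose}\label{thick}
Let $(H,V)\in\FHS^{\fr}(S)$. Suppose that the restriction of $H_{\et}$ to $S_{\red}$ is the realization of a Deligne 1-motive. Then $(H,V)$ is the realization of a 1-motive over $S$.
\end{propose}
\begin{proof}
We may assume that $S$ is affine and that the given 1-motive has constant lattice and split torus. Abelian schemes lift along nilpotent thickenings of affine schemes, by a theorem of Grothendieck \cite[8.5.23]{IL}. The extension by the torus is given by sections of the dual abelian scheme, and these lift by smoothness. The map from the lattice then lifts by smoothness as well.

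We obtain a Deligne 1-motive $N=[\Z^r\to J]$ over $S$, with torus $T$. It satisfies $T_{\Z}(N)=H_{\Z}$ with the given weights. Its Hodge bundle may differ from $\cF^0$, but the two agree over $S_{\red}$.

By \ref{real} we have $\Lie J^\natural=H_{\dR}$. By (A2), $\cF^0$ is an algebraic subbundle of it, equal to $V(J^\natural)$ over $S_{\red}$. By \ref{exp}, the exponential gives an algebraic homomorphism $\cF^0\to J^\natural$. The homomorphism $T\times\cF^0\to J^\natural$ is a closed immersion, because it is one over $S_{\red}$.

The quotient $A=J^\natural/(T\times\cF^0)$ is a smooth group algebraic space. Its reduction is an abelian scheme, so $A$ is an abelian scheme. Hence $G_\times=J^\natural/\cF^0$ is an extension of $A$ by $T$. Define $G$ by the push-out
$$\begin{CD}
0@>>>\cF^0@>>>J^\natural@>>>G_\times@>>>0\\
@.@V{v_{\dR}}VV@VVV@|\\
0@>>>V^0@>>>G@>>>G_\times@>>>0.
\end{CD}$$
Since $H_{\dR}/\cF^0=V/V^0$, the map $v_{\dR}$ and the inclusion of $V^0$ identify $\Lie G$ with $V$.

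Map $\Z^r$ to $G$ through $J^\natural$, and map $\hat E$ to $G$ by $v^0$. This defines a 1-motive $M$. The morphism of complexes $N^\natural\to[\Z^r\to G]$ identifies $T_{\Z}(M)$ with $H_{\Z}$, together with its weights, as one sees over $S_{\red}$. The period map of $M$ is the composite $H_{\Z}\to\Lie J^\natural\to V$, which is $v_{\Z}$. Thus $T_{\oint}(M)\cong(H,V)$.
\end{proof}

\subsection{Reduced bases}
Here only (A1) is assumed.

\begin{propose}\label{reduced}
Let $S$ be reduced, and suppose that $T_{\oint}$ is an equivalence for all schemes of smaller dimension. Then every variation $H_{\et}$ on $S$ satisfying {\rm (A1)} is the realization of a Deligne 1-motive.
\end{propose}
\begin{proof}
We may assume that $S$ is affine. Let $U$ be a smooth dense open subscheme as in (A1), and put $B=\gr^W_{-1}H_{\et}$. We first find an abelian scheme realizing $B$.

\emph{Step 1: the normalization $S'\to S$.} By surjectivity on fundamental groups, an integral polarization of $B|_U$ extends to a flat alternating form on $S'$. The Hodge bundle is isotropic by continuity. The associated hermitian form on it is therefore nondegenerate everywhere, and its signature is locally constant. So the form is a polarization at every point of $S'$.

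On a finite \'etale cover of $S'$, choose a level 3 structure. The period map is then a holomorphic map to a quasi-projective fine moduli scheme of polarized abelian varieties. It is algebraic on the smooth locus by Borel's theorem \cite[3.10]{BO}, hence everywhere by \ref{alg}(a). Pulling back the universal family and descending, we obtain an abelian scheme $A'$ over $S'$ realizing $B|_{S'}$.

\emph{Step 2: the conductor.} By Step 1 and \ref{real}, the Hodge bundle of $B$ is algebraic on $U$. Apply \ref{alg}(a) to the corresponding section of a Grassmann bundle of $B_{\dR}$. This shows that $B$ satisfies (A2) on $S$.

Let $Z\subset S$ and $Z'\subset S'$ be the subschemes defined by the conductor. Then $\dim Z<\dim S$, the map $Z'\to Z$ is finite and surjective, and $S=S'\amalg_{Z'}Z$. The variation $B|_Z$ satisfies (A2) by base change.

Some smooth dense open subscheme of $Z_{\red}$ has a finite \'etale cover which maps to $Z'$. On this cover $B$ is polarized, and summing over the sheets gives a polarization below. Pure polarizable variations are admissible, so $B|_Z$ satisfies (A1).

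By hypothesis $B|_Z$ is realized by an abelian scheme $A_Z$. By \ref{full}, the pull-backs of $A_Z$ and $A'$ to $Z'$ are canonically isomorphic.

\emph{Step 3: pinching.} The push-out of a closed immersion along a finite morphism exists as an algebraic space. Moreover, pull-back and push-out are quasi-inverse equivalences between flat algebraic spaces of finite type over $S$ and compatible triples of such spaces over $S'$, $Z'$ and $Z$. For these facts see \cite[6.1]{AR} and \cite[\S1.2 and \S6]{TT}. Thus
$$A=A'\amalg_{A'_{Z'}}A_Z$$
is flat of finite type over $S$, with base changes $A'$ and $A_Z$.

The group structures glue by the same equivalence. The space $A$ is proper over $S$, because $A'\to A$ is finite and surjective. Its fibres are abelian varieties. By Raynaud's theorem it is an abelian scheme.

The local systems of $A$ and of $B$ are identified over $S'$ and over $Z$, compatibly on $Z'$. Since $S^{\an}$ is the topological push-out, they are identified over $S$. Their Hodge bundles agree at each point and $S$ is reduced. So $T_{Hodge}(A)\cong B$.

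\emph{Step 4: the extensions.} The local systems $\gr^W_0H_{\Z}$ and $\ihom(W_{-2},\Z(1))$ are polarizable of type $(0,0)$ on $U$, so they have finite monodromy there. By \ref{lattice} they come from lattices $X$ and $X'$. After \'etale localization, both are constant.

By \ref{dual}, the dual of $W_{-1}H_{\et}$ is an extension of $X'$ by $T_{Hodge}(A^\vee)$. It is given by holomorphic sections of $A^\vee$. These are algebraic on $U$ by \ref{section}, hence on $S$ by \ref{alg}(a). The Cartier dual of the resulting 1-motive $[X'\to A^\vee]$ is a semi-abelian scheme $G$, and it realizes $W_{-1}H_{\et}$ by \ref{dual}.

In the same way, the extension $H_{\et}$ of $X$ by $T_{Hodge}(G)$ is given by algebraic sections of $G$. The resulting 1-motive $[X\to G]$ realizes $H_{\et}$.
\end{proof}

\subsection{Conclusion}
The functor $T_{\oint}$ is fully faithful by \ref{full}. We prove essential surjectivity by induction on $\dim S$, starting from the empty scheme. Given $(H,V)$, apply \ref{reduced} to the restriction of $H_{\et}$ to $S_{\red}$, and then apply \ref{thick}.

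Compatibility with the involutions is \ref{dual}. A 1-motive is a Deligne 1-motive exactly when its realization is \'etale, which gives the diagram of the theorem. For reduced $S$, \ref{reduced} and \ref{real} show that (A1) implies (A2).

For proper $S$, conditions (A2) and (A3) hold by GAGA. Polarizations of the graded pieces on a dense open subscheme extend to a resolution of $S_{\red}$, as in Step 1 above. That resolution is proper and has no boundary, so admissibility is automatic.

It remains to treat torsion. Allow $X$ and $H_{\Z}$ to be finitely generated, and impose the conditions of 1.3 on $H_{\Z}/\text{torsion}$. Call the resulting complexes \emph{effective} 1-motives. As in \cite{BAB}, invert the quasi-isomorphisms. These are the morphisms for which $E\cong E'$, the map $G\to G'$ is finite \'etale, and $X=X'\times_{G'}G$.

\begin{propose}
The functor $T_{\oint}$ induces an equivalence from the localized category to formal Hodge structures with torsion over $S$.
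\end{propose}
\begin{proof}
Assume that $S$ is connected. The realization of an effective 1-motive satisfies (A1)--(A3), as one sees by replacing $X$ with a torsion free subgroup $nX$.

Call $\Lambda\subseteq H_{\Z}$ a \emph{period lattice} if it is a torsion free local subsystem spanning $W_{-1}\otimes\Q$. We claim that $M\mapsto(T_{\oint}(M),H_1(G))$ is an equivalence from effective 1-motives to structures with a period lattice. It is fully faithful by \eqref{unif}, \ref{lattice}, and \ref{full} applied to $[0\to G]$ and $[0\to G']$.

Given $(H,V)$ and $\Lambda$, the torsion free case applied to $(\Lambda,V)$ yields a group $G$ with $G^{\an}=V^{\an}/\Lambda$. It also yields an isogeny from $G$ to the group of the 1-motive realizing $(H/\text{torsion},V)$. The local system $X=H_{\Z}/\Lambda$ has finite monodromy on a smooth dense open subscheme of $S_{\red}$, so it is algebraic by \ref{lattice}. The holomorphic map $X\to G$ is algebraic, because its composite with the isogeny is. Together with $v^0$, this proves the claim.

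Quasi-isomorphisms correspond to the morphisms which are invertible on $(H,V)$. Period lattices exist and are stable under finite intersections. Every morphism carries a sufficiently small period lattice into any given one. So inverting quasi-isomorphisms amounts to forgetting $\Lambda$.
\end{proof}

This completes the proof of the theorem.

\begin{example}
Consider the following holomorphic 1-motives, with $z$ the coordinate on $\mathbb A^1$ and $\epsilon^2=0$. None of them is algebraic.
\begin{itemize}
\item Take $[\Z\to\G_m]$ over $\mathbb A^1$, with $1\mapsto e^z$. It satisfies (A2) and (A3), but not (A1).
\item Take $[\Z\to\G_m]$ over $\mathbb A^1\times\Spec\C[\epsilon]$, with $1\mapsto1+\epsilon e^z$. It satisfies (A1), but not (A2).
\item Take $[\Z\to\G_a]$ over $\mathbb A^1$, with $1\mapsto e^z$. It satisfies (A1) and (A2), but not (A3).
\end{itemize}
On the other hand, let $S$ be a nodal cubic and $C$ an elliptic curve. Twist $H_1(C\times C)$ around the loop of $S^{\an}$ by an element of infinite order in ${\rm SL}_2(\Z)$. This variation has no polarization, since polarized Hodge structures have finite automorphism groups. It nevertheless satisfies (A1), so it comes from an abelian scheme.
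\end{example}

Over $\C[\epsilon]$, the automorphism $(x,y)\mapsto(x,ye^{\epsilon x})$ of $\G_a\times\G_m$ does not preserve $\G_a$. The realization also accounts for morphisms of this kind.

\begin{propose}\label{lax}
Let $M,M'$ be 1-motives over any $S$. Arbitrary morphisms of complexes $M\to M'$ correspond bijectively to quadruples $(f_{\Z},f^0,g,b)$ as follows. The map $f_{\Z}:H_{\Z}\to H'_{\Z}$ is a map of local systems. The maps $f^0:E\to E'$, $g:V\to V'$ and $b:X\to E'$ are algebraic homomorphisms. Over $S_{\red}$, the map $b$ is zero and $(f_{\Z},f^0,g)$ is a morphism of formal Hodge structures. Over $S$,
$$gv^0=v'^0f^0,\qquad gv_{\Z}=v'_{\Z}f_{\Z}+v'^0b.$$
\end{propose}
\begin{proof}
A homomorphism $F\to F'$ has three components: $X\to X'$, $f^0$ and $b:X\to\hat{E'}$. A morphism of complexes restricts over $S_{\red}$ to a morphism in our earlier sense, which gives $f_{\Z}$. Let $g$ be its differential on $G$. Then $gv_{\Z}-v'^0b$ lifts the composite $H_{\Z}\to X'\to G'$ through $\exp$. It therefore comes from a map $H_{\Z}\to H'_{\Z}$, and that map is $f_{\Z}$ by restriction to $S_{\red}$.

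Conversely, $b$ vanishes on $W_{-1}$, so a quadruple defines a unique morphism of analytic complexes by \eqref{unif}. The proof of \ref{full} shows that this morphism is algebraic. Indeed, that proof uses $gv_{\Z}=v'_{\Z}f_{\Z}$ only on $W_{-1}$, and $g(V^0)\subseteq V'^0$ only over $S_{\red}$.
\end{proof}

\end{document}
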